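\documentclass[prd,onecolumn,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\st}{s_\theta}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact Top Spin Sum Rules and the Identification of New Physics in $t\bar t$ Production at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power of top spin observables to discriminate between models of new physics in $t\bar t$ production has mostly been assessed by parameter scans, or at first order in contact interactions. We derive relations that are exact at tree level, for arbitrary mediator masses, couplings and color representations, and for an arbitrary admixture of gluon fusion. All chirality-conserving current-current amplitudes obey one linear identity among the spin correlations. Four further combinations of spin observables vanish in QCD, and they fix the forward-backward asymmetry through a sum rule valid for the axigluon, $Z'$, $W'$, and the isodoublet, color triplet and color sextet scalars alike. For new physics coupled to one light-quark chirality, spin observables at the LHC bound the asymmetry relative to the true quark direction, with no directional tag and no parton distributions. For a single $t$- or $u$-channel mediator they determine it exactly. Finally, we show that the differential spin density matrix distinguishes all sixteen chiral $t$- and $u$-channel exchanges from one another and from $s$-channel vectors, and fixes the mediator mass and coupling without knowledge of the parton luminosities.
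\end{abstract}

\maketitle

\section{INTRODUCTION}

The early Tevatron measurements of the forward-backward asymmetry (FBA) in $t\bar t$ production prompted a broad study of new physics (NP) in $q\bar q\to t\bar t$. The final result, $A_{FB}=0.128\pm0.025$~\cite{TevFinal}, is compatible with the Standard Model (SM) value $0.095\pm0.007$~\cite{NNLO}, but the question of how to identify such NP remains. The LHC now measures the full $t\bar t$ spin density matrix in bins of invariant mass and scattering angle~\cite{CMS}, so it is useful to know exactly what this matrix determines.

Fajfer, Kamenik and Meli\'c~\cite{FKM} fitted six single-resonance models to Tevatron and LHC data and computed their spin observables. They found that polarization can separate the scalar models within the fitted regions, whereas an axigluon is nearly invisible. Other numerical studies of benchmark models can be found in~\cite{scans,Maltoni}, and the importance of the transverse polarization in the production plane was stressed in~\cite{JAAS}.

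Several analytic connections between spins and the FBA are known. At first order in contact interactions, Jung, Ko, Lee and Nam~\cite{JKL} related the FBA to forward-backward helicity observables and classified mediators by their signs. At the same order, Bernreuther, Chen and Si~\cite{BCS} extended the complete set of observables of~\cite{BHS} by two correlations sensitive to axial couplings; see also~\cite{steering}. Falkowski, Perez and Schmaltz~\cite{FPS} showed that at threshold the top spin measures the chirality of the initial quark. Baumgart and Tweedie~\cite{BT} related the normal polarization induced by the width of an axigluon to its FBA. Rank conditions on the density matrix were recently used at lepton colliders~\cite{rank}.

Here we remove the restrictions to first order, to threshold and to a particular model. We obtain an identity common to all current-current amplitudes (Result~1), sum rules that give the asymmetry in terms of spins (Results~2 and~3), a determination of the undiluted asymmetry at a $pp$ collider (Result~4), and a proof that spin data identify the mediator uniquely (Result~5). Result~2 follows quickly from the known $s$-channel amplitudes and is included as the simplest case. We are not aware of earlier derivations of the others.

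The models are specified in Sec.~\ref{sec:models} and the observables in Sec.~\ref{sec:obs}. Section~\ref{sec:sum} contains the sum rules, Sec.~\ref{sec:id} treats the identification of the mediator, and Sec.~\ref{sec:concl} concludes. The amplitudes are derived in Appendix~\ref{app}.

\section{Models}
\label{sec:models}

We work at tree level with massless light quarks and on-shell tops. The top velocity in the $t\bar t$ rest frame is $\beta=(1-4m_t^2/\hat s)^{1/2}>0$, and $\gamma=(1-\beta^2)^{-1/2}$. For the scattering angle we write $z=\cos\theta$ and $\st=\sin\theta$. Gluon fusion is taken as in QCD. For each light flavor $q$ we allow the amplitude
\beq
\mathcal M=\frac{g_s^2}{\hat s}\sum_{\eta=\pm}\sum_{c=1,8}\mathcal C_c\,
(\bar q\gamma^\mu\Gamma_\eta q)\,\big(\bar t\gamma_\mu(v_{\eta c}+a_{\eta c}\gamma_5)t\big),
\qquad \Gamma_\eta=\tfrac12(1+\eta\gamma_5),
\label{eq:class}
\eeq
where the fields stand for external spinors. The color structures $\mathcal C_8=T^A\otimes T^A$ and $\mathcal C_1=\frac{\sqrt2}{3}\,1\otimes1$ are orthogonal and have equal norm. The form factors $v_{\eta c}$ and $a_{\eta c}$ are arbitrary complex functions of $\hat s$ and $z$. In QCD $v_{\eta8}=1$ and the others vanish.

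Equation~\eqref{eq:class} covers any number of $s$-channel vectors, together with any number of $t$- and $u$-channel scalars and vectors that each couple the top to one chirality of the light quark. It does not cover dipole operators or amplitudes that flip the light-quark chirality. We use three subclasses.
\begin{itemize}
\item[(S)] All form factors are independent of $z$, as for $s$-channel vectors with any couplings and widths.
\item[(M)] The form factors depend on $z$ for at most one flavor and one chirality $\eta$. Arbitrary $s$-channel vectors may be present as well.
\item[(H)] All new amplitudes involve the same light-quark chirality $\eta$. Any flavors and channels are allowed.
\end{itemize}
All six models of~\cite{FKM} lie in (M). The axigluon lies in (S), and the other five lie in (H) with $\eta=+$.

For a single $t$-channel ($\tau=+1$) or $u$-channel ($\tau=-1$) mediator of mass $M$, Appendix~\ref{app} gives
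\beq
v_{\eta8}=1+f,\quad v_{\eta1}=\pm\sqrt{\kappa-1}\,f,\quad a_{\eta8}=\xi f,\quad a_{\eta1}=\xi v_{\eta1},
\qquad f(z)=\frac{\lambda}{z_0-\tau z},
\label{eq:single}
\eeq
where $z_0=[1+2(M^2-m_t^2)/\hat s]/\beta>1$. The color factor $\kappa$, the sign of $\lambda$ and the combination $e\equiv\eta\beta\xi$ are listed in Table~\ref{tab}. With two choices of $\eta$ in each row there are sixteen cases; see~\cite{ASPV} for their gauge-invariant embeddings.

\begin{table}[h]
\begin{tabular}{ccccccc}
\hline\hline
channel & spin & color & $e$ & $\kappa$ & $\sgn\lambda$ & model of~\cite{FKM}\\ \hline
$t$ & 0 & 1 & $-\beta$ & $9/8$ & $-$ & $\phi^0$\\
$t$ & 0 & 8 & $-\beta$ & $9$ & $+$ & \\
$t$ & 1 & 1 & $\beta\zeta$ & $9/8$ & $-$ & $Z'$, $W'$\\
$t$ & 1 & 8 & $\beta\zeta$ & $9$ & $+$ & \\
$u$ & 0 & 3 & $\beta$ & $3/2$ & $-$ & $\Delta$\\
$u$ & 0 & 6 & $\beta$ & $3$ & $+$ & $\Sigma$\\
$u$ & 1 & 3 & $-\beta\zeta$ & $3/2$ & $-$ & \\
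$u$ & 1 & 6 & $-\beta\zeta$ & $3$ & $+$ & \\
\hline\hline
\end{tabular}
\caption{Chiral $t$- and $u$-channel exchanges. Here $\zeta=(2M^2-m_t^2)/(2M^2+m_t^2)$, so that $|\zeta|<1$.}
\label{tab}
\end{table}

\section{Observables \& Methodology}
\label{sec:obs}

Let $\hat{\bf k}$ be the top direction in the $t\bar t$ rest frame. Let $\hat{\bf p}$ be the proton direction at the Tevatron, or the direction of the $t\bar t$ boost at the LHC. Following~\cite{BHS} we set $z=\hat{\bf p}\cdot\hat{\bf k}$, $\hat{\bf r}=(\hat{\bf p}-z\hat{\bf k})/\st$ and $\hat{\bf n}=\hat{\bf r}\times\hat{\bf k}$, and we refer both spins to these axes.

We denote by $\sigma$ the hadronic cross section differential in $\hat s$, $z$ and the pair rapidity $y$. At each such point the spin state is described by a polarization $\bf B$ and a correlation matrix $C_{ij}$. For the amplitudes above, $\bf B$ is the same for $t$ and $\bar t$, and $C$ is symmetric. The directions $\boldsymbol\ell^\pm$ of the decay leptons in their parents' rest frames are distributed as
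\beq
1+{\bf B}\cdot(\boldsymbol\ell^+-\boldsymbol\ell^-)-\ell^+_iC_{ij}\ell^-_j .
\label{eq:lept}
\eeq
We write $\av O=\int\sigma O/\!\int\sigma$. Unless stated otherwise, the integrals run over any region of $(\hat s,y,z)$ symmetric under $z\to-z$. If $O$ is linear in $\bf B$ and $C$, then $\av O$ is a lepton angular moment with a kinematic weight. The asymmetry
\beq
A=\av{\sgn z}
\eeq
is the FBA at the Tevatron and the charge asymmetry at the LHC. It vanishes in tree-level QCD, so below it stands for the NP contribution.

Let $w_q^\pm(\hat s,y)\geq0$ be the $q\bar q$ luminosity with the quark moving along $\pm\hat{\bf p}$, including a common kinematic factor. When the quark moves along $-\hat{\bf p}$, its form factors are evaluated at $-z$. The dilution factor is
\beq
\mathcal D_q=\frac{w_q^+-w_q^-}{w_q^++w_q^-}.
\eeq
It is close to one at the Tevatron. We never need the values of the luminosities themselves.

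\section{TOP SPIN SUM RULES}
\label{sec:sum}

\subsection{Definitions}

A choice of flavor, chirality $\eta$, color structure and quark direction $d=\pm1$ will be called a source. Different sources add incoherently. A source carries angular momentum $h=\eta d$ along $\hat{\bf p}$. As shown in Appendix~\ref{app}, it produces a spin triplet with Cartesian wave function
\beq
(\psi_r,\psi_n,\psi_k)=\Big(vz+b,\ -ih(v+bz),\ -v\,\st/\gamma\Big),\qquad b\equiv h\beta a .
\label{eq:psi}
\eeq
It contributes $w|\psi|^2$ to $\sigma$, $w(|\psi|^2\delta_{ij}-2\,{\rm Re}\,\psi_i\psi_j^*)$ to $\sigma C_{ij}$, and $-iw\,\psi^*\times\psi$ to $\sigma\bf B$.

Gluon fusion fits into the same scheme~\cite{MP}. Gluons of unlike helicity act as two sources with $h=\pm$, $b=0$ and $w|v|^2=\frac12\beta^2\gamma^2\st^2G$, where $G$ is even in $z$. Gluons of like helicity add the spin singlet with weight $G$ and the triplet $\psi=\hat{\bf k}$ with weight $\beta^2G$.

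Summing over all sources, we define
\begin{align}
S_1&=\sum w|v|^2, & S_2&=\sum w\,{\rm Re}(vb^*), & S_3&=\sum w|b|^2,\nonumber\\
H_1&=\sum hw|v|^2, & H_2&=\sum hw\,{\rm Re}(vb^*), & H_3&=\sum hw|b|^2.
\end{align}
The populations of the three Cartesian triplet states are then
\beq
T_r=z^2S_1+2zS_2+S_3,\qquad T_n=S_1+2zS_2+z^2S_3,\qquad T_k=\st^2S_1/\gamma^2+\beta^2G,
\eeq
and the observables are
\begin{subequations}
\label{eq:all}
\begin{align}
\sigma&=T_r+T_n+T_k+G=(2-\beta^2\st^2)S_1+4zS_2+(1+z^2)S_3+(1+\beta^2)G,\label{eq:rate}\\
\sigma C_{rr}&=-T_r+T_n+T_k-G,\\
\sigma C_{nn}&=T_r-T_n+T_k-G,\\
\sigma C_{kk}&=T_r+T_n-T_k-G,\\
\sigma C_{rk}&=(2\st/\gamma)(zS_1+S_2),\label{eq:crk}\\
\sigma B_r&=(2\st/\gamma)(H_1+zH_2),\\
\sigma B_k&=2\,[zH_1+(1+z^2)H_2+zH_3].
\end{align}
\end{subequations}
These equations can be inverted. They give $G=\sigma(1-{\rm tr}\,C)/4$ and
\begin{subequations}
\label{eq:inv}
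\begin{align}
V&\equiv\frac{1-C_{kk}+(2\gamma^2-1)(C_{rr}+C_{nn})}{4\st^2}, &\sigma V&=S_1,\\
X&\equiv\frac{\gamma C_{rk}}{2\st}-zV, &\sigma X&=S_2,\\
Y&\equiv V-\frac{C_{rr}-C_{nn}}{2\st^2}, &\sigma Y&=S_3,\\
P&\equiv\frac{\gamma B_r}{2\st}, &\sigma P&=H_1+zH_2,\\
Q&\equiv\tfrac12B_k-zP, &\sigma Q&=H_2+zH_3.
\end{align}
\end{subequations}
The first line uses $\gamma^2-1=\beta^2\gamma^2$, and the third uses $T_n-T_r=\st^2(S_1-S_3)$. We will also need
\beq
\sigma\,(P-zQ)=H_1-z^2H_3 .
\label{eq:PQ}
\eeq

In QCD every $b$ vanishes and the sources $h=\pm$ have equal weights. Hence $X=Y=P=Q=0$ at every kinematic point, \emph{whatever the fraction of gluon fusion}. These four quantities depend only on the normalized spin state, and they measure its departure from all QCD mixtures.

\subsection{Results}

\textbf{Result 1.} \emph{For every amplitude of the form~\eqref{eq:class}, with any luminosities,}
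\beq
\Lambda\equiv\st^2C_{kk}+(1-\gamma^2\st^2)C_{rr}-(z^2+\gamma^2\st^2)C_{nn}-2\gamma z\st C_{rk}=0 .
\label{eq:LT}
\eeq

Indeed, inserting Eq.~\eqref{eq:all} gives
\beq
\tfrac12\sigma\Lambda=T_n-z^2T_r-\gamma^2\st^2(T_k-\beta^2G)-2z\st^2(zS_1+S_2).
\eeq
Here $T_n-z^2T_r=\st^2[(1+z^2)S_1+2zS_2]$ and $\gamma^2(T_k-\beta^2G)=\st^2S_1$, so the right-hand side vanishes.

Like the Lam--Tung relation in Drell--Yan production~\cite{LamTung}, Eq.~\eqref{eq:LT} tests the structure of the amplitude without reference to couplings. It is homogeneous, so it is also unaffected by a common rescaling of the spin analyzing powers. The five quantities $\sigma$, $\sigma C_{rr}$, $\sigma C_{nn}$, $\sigma C_{kk}$ and $\sigma C_{rk}$ depend on the four independent parameters $G,S_1,S_2,S_3$, of which QCD uses two. Thus Eq.~\eqref{eq:LT} is the only linear relation among them common to the whole class. Together, $\Lambda$, $X$ and $Y$ exhaust the linear null tests of QCD that can be built from these five quantities at a kinematic point.

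\medskip
\textbf{Result 2.} \emph{In class (S), integrating over $-1<z<1$ and any region of $(\hat s,y)$,}
\beq
A=\frac4\pi\av{\gamma\,C_{rk}} .
\label{eq:srS}
\eeq

In this class $S_2$ does not depend on $z$, while $S_1$, $S_3$ and $G$ are even. Equations~\eqref{eq:rate} and~\eqref{eq:crk} give $\int\! dz\,\sigma\sgn z=4S_2$ and $\int\! dz\,\gamma\sigma C_{rk}=2S_2\int\! dz\,\st=\pi S_2$. Integration over $\hat s$ and $y$ preserves the ratio.

\medskip
\textbf{Result 3.} \emph{In class (M), let $\eta$ and $\mathcal D$ be the chirality and dilution factor of the distinguished flavor. Then}
\beq
A=\av{\Omega\,\sgn z},\qquad
\Omega=(2-\beta^2\st^2)\big[\eta\mathcal D\,(P-zQ)+z^2Y\big]+4zX+(1+z^2)Y .
\label{eq:srM}
\eeq
\emph{The same holds with $\sgn z$ replaced on both sides by any odd weight.}

To derive this, put $U=S_1-z^2S_3$ and $\tilde U=H_1-z^2H_3$. Equations~\eqref{eq:rate} and~\eqref{eq:PQ} give
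\beq
\sigma-\sigma\Omega=(2-\beta^2\st^2)(U-\eta\mathcal D\,\tilde U)+(1+\beta^2)G .
\label{eq:diff}
\eeq
A source contributes $w(|v|^2-z^2\beta^2|a|^2)$ to $U$, and $h$ times this amount to $\tilde U$. The contribution is even in $z$ for gluons and for all constant form factors. For the distinguished flavor and chirality, let $\nu(z)=\sum_c(|v_{\eta c}|^2-z^2\beta^2|a_{\eta c}|^2)$. These sources add $w^+\nu(z)+w^-\nu(-z)$ to $U$ and $\eta[w^+\nu(z)-w^-\nu(-z)]$ to $\tilde U$. The odd parts are therefore
\beq
U_{\rm odd}=(w^+-w^-)\,\nu_{\rm odd},\qquad \tilde U_{\rm odd}=\eta\,(w^++w^-)\,\nu_{\rm odd}.
\eeq
They cancel in Eq.~\eqref{eq:diff}. Thus $\sigma-\sigma\Omega$ is even in $z$, which proves the result.

Equation~\eqref{eq:srM} contains no mass, width, coupling or color factor. With $\eta=+$ it holds for each model of~\cite{FKM}, and for any superposition of the axigluon, $Z'$, $\phi^0$, $\Delta$ and $\Sigma$, including all interference terms. Since $\Omega$ vanishes on QCD spin states, \emph{no model in (M) can generate an asymmetry without changing the spin state}. Choosing the weight $\st^2\sgn z$ removes the factors $1/\st$ in Eq.~\eqref{eq:inv} from the lepton moments.

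\medskip
At the LHC, $A$ is reduced by the factors $\mathcal D_q$, which are usually unfolded using parton distributions~\cite{AJ}. Spin observables can bypass this step. Let $A_0$ be the asymmetry of the same event sample with respect to the \emph{true} quark direction, and define the polarization observable
\beq
\Pi=\tfrac12\gamma\st\big[2-\beta^2(1+z^2)\big]B_r+\tfrac12z\,(2+\beta^2\st^2)B_k .
\label{eq:Pi}
\eeq

\textbf{Result 4.} \emph{In class (H),}
\beq
\big|A_0-\eta\av{\Pi\,\sgn z}\big|\le\av{\st^2(1-\beta^2z^2)\,Y}.
\label{eq:bound}
\eeq
\emph{Suppose in addition that $a=\xi\,(v-v^{\rm QCD})$ for all sources with one real $\xi$, as for every exchange in Table~\ref{tab}. With $e=\eta\beta\xi$, one then has the equality}
\beq
A_0=\av{\sgn z\left[\eta\,\Pi+\st^2(1-\beta^2z^2)\,\frac{2eX-\eta e^2(P-zQ)}{1+e^2z^2}\right]}.
\label{eq:exact}
\eeq

Consider the cross section weighted by the initial angular momentum,
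\beq
J=\sum hw|\psi|^2=(2-\beta^2\st^2)H_1+4zH_2+(1+z^2)H_3 .
\eeq
Equation~\eqref{eq:Pi} is the same as $\Pi=(2-\beta^2\st^2)(P-zQ)+4zQ$. By Eqs.~\eqref{eq:inv} and~\eqref{eq:PQ},
\beq
J=\sigma\Pi+\st^2(1-\beta^2z^2)H_3 .
\label{eq:J}
\eeq
Let $\delta_q(z)$ be the NP shift of $\sum_c|\psi|^2$ for a quark of chirality $\eta$ moving along $+\hat{\bf p}$. The QCD terms cancel between $h=\pm$, so in class (H)
\beq
J=\eta\sum_q\big[w_q^+\delta_q(z)-w_q^-\delta_q(-z)\big].
\eeq
A reversal of the quark direction flips both $h$ and $z$, and the two directions therefore add in the odd part:
\beq
\eta\int J\sgn z=\int\sum_q(w_q^++w_q^-)\,\delta_q(z)\sgn z=A_0\int\sigma .
\label{eq:JA}
\eeq
Equations~\eqref{eq:J} and~\eqref{eq:JA}, together with $|H_3|\le S_3=\sigma Y$, give Eq.~\eqref{eq:bound}.

Under the additional assumption, every source satisfies $|ev-db|^2=e^2|v^{\rm QCD}|^2$, and $hd=\eta$ whenever $b\ne0$. Multiply by $hw$ and sum over sources. The right-hand side cancels between $h=\pm$, leaving
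\beq
e^2H_1-2\eta eS_2+H_3=0 .
\eeq
With Eq.~\eqref{eq:PQ} this becomes $(1+e^2z^2)H_3=\sigma[2\eta eX-e^2(P-zQ)]$. Substitution in Eqs.~\eqref{eq:J} and~\eqref{eq:JA} gives Eq.~\eqref{eq:exact}.

Under $\hat{\bf p}\to-\hat{\bf p}$ the quantities $z$, $\Pi$, $X$ and $P$ change sign, while $Y$ and $Q$ do not. Every average in Result~4 is thus independent of which beam is called $\hat{\bf p}$, and no boost tag or parton distribution is needed. Gluon fusion still enters the normalization of $A_0$. The right-hand side of Eq.~\eqref{eq:bound} is measurable and is of second order in the NP amplitude. At threshold $\Pi$ reduces to the polarization along the beam, which is the chirality probe of~\cite{FPS}.

\section{MODEL IDENTIFICATION}
\label{sec:id}

\subsection{Axigluon}

A color octet of mass $m_G$ and width $\Gamma_G$, with flavor-universal axial couplings to light quarks, has $v_{\eta8}=1$ and $a_{\eta8}=\eta x$, where
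\beq
x=\frac{\bar g\,\hat s}{\hat s-m_G^2+im_G\Gamma_G},\qquad \bar g=\frac{g_A^qg_A^t}{g_s^2}.
\eeq
It follows that $P=Q=0$ and
\beq
\sigma X=2\beta\,{\rm Re}\,x\sum_q(w_q^+-w_q^-),\qquad \sigma Y=2\beta^2|x|^2\sum_q(w_q^++w_q^-).
\eeq

This explains the weak sensitivity found in~\cite{FKM}. The interference with QCD enters Eq.~\eqref{eq:all} only through $S_2$. Its contribution is odd in $z$ for $\sigma$ and the diagonal correlations, and even for $C_{rk}$. The helicity, beamline and SM off-diagonal axes are $\hat{\bf k}$, $\st\hat{\bf r}+z\hat{\bf k}$ and the unit vector along $\st\hat{\bf r}+\gamma z\hat{\bf k}$. For each of them, and for ${\rm tr}\,C$, the interference is odd in $z$ and integrates to zero. The inclusive correlations along these axes therefore change only at order $|x|^2$.

By contrast, Eq.~\eqref{eq:srS} is linear in $x$. The excess considered in~\cite{FKM}, $A\simeq0.117$, requires $\av{\gamma C_{rk}}\simeq0.092$ for any axigluon mass and width. The correlations studied there called for a precision of about $0.02$. The final Tevatron difference, $0.033\pm0.026$, corresponds to $0.026\pm0.020$.

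The first-order sensitivity of $C_{rk}$ to axial contact interactions was pointed out in~\cite{BCS}. Equation~\eqref{eq:srS} is the dispersive counterpart of the absorptive relation in~\cite{BT}, and it does not require a large width. The width also cancels in the ratio
\beq
\frac{\beta X}{Y}=\frac{\bar{\mathcal D}}{\bar g}\left(1-\frac{m_G^2}{\hat s}\right),\qquad
\bar{\mathcal D}=\frac{\sum_q(w_q^+-w_q^-)}{\sum_q(w_q^++w_q^-)} .
\eeq

\subsection{$t$- and $u$-channel mediators}

\textbf{Result 5.} \emph{Suppose that QCD is supplemented by one of the sixteen exchanges of Table~\ref{tab}, with nonzero coupling to a single light flavor for which $w^+>w^-$. Let all luminosities be otherwise unknown. Then $\sigma$, $\bf B$ and $C$, given on any open interval of $z$ at a single value of $(\hat s,y)$, determine the channel, spin, color representation, chiralities, mass and coupling strength of the mediator. The same data cannot be reproduced by QCD or by any model in class (S).}

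We first remove gluon fusion by forming the measurable combination $N=S_1-\beta^2\gamma^2\st^2G$. Let
\beq
f_1=2f+\kappa f^2,\qquad f_2=f+\kappa f^2,\qquad f_3=f_1+ezf_2 .
\eeq
Equation~\eqref{eq:single} gives
\begin{subequations}
\begin{align}
N&=N_0+w^+f_1(z)+w^-f_1(-z),\\
\sigma X&=e\,[w^+f_2(z)-w^-f_2(-z)],\\
\sigma P&=\eta\,[w^+f_3(z)-w^-f_3(-z)],\label{eq:Pid}
\end{align}
\end{subequations}
where $N_0$ is independent of $z$. These are rational functions, so their values on an interval determine them completely. In QCD and in class (S), $N$ is constant. Here it is not, and the parameters can be read off in five steps.

\begin{enumerate}
\item The function $N$ has a double pole at $z=\tau z_0$ with coefficient $w^+\kappa\lambda^2$. The coefficient at $z=-\tau z_0$ is $w^-\kappa\lambda^2$, which is smaller and may vanish. The stronger pole gives the channel $\tau$ and, through $z_0$, the mass $M$. The ratio of the coefficients gives $w^-/w^+$.
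\item At the stronger pole, the ratio of the double-pole coefficients of $\sigma X$ and $N$ is $e$. By Table~\ref{tab}, the mediator is a scalar if $|e|=\beta$ and a vector if $|e|<\beta$.
\item The coefficient of $(z_0-\tau z)^{-1}$ in $N$ is $2w^+\lambda$. Given the channel, its sign selects the color representation, and hence $\kappa$.
\item The ratio of the double- and simple-pole coefficients is $\kappa\lambda/2$. This gives $\lambda$, and with it $w^+$ and the coupling in units of $g_s$, by Eq.~\eqref{eq:lambda}.
\item The bracket in Eq.~\eqref{eq:Pid} is now known, so $P$ gives $\eta$ unless the bracket vanishes identically. Since $w^+>w^-$, that would require $f_3\equiv0$. However,
\beq
(z_0-\tau z)^2f_3/\lambda=(2+ez)(z_0-\tau z)+\kappa\lambda(1+ez)
\eeq
has quadratic coefficient $-\tau e$, and linear coefficient $-2\tau$ when $e=0$, so it is never the zero polynomial. The top chirality follows from $\eta$, the channel and the spin.
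\end{enumerate}
This proves Result~5.

In particular, $\phi^0$, $\Delta$, $\Sigma$, $Z'$ and the axigluon are distinguishable for all masses and nonzero couplings. The $Z'$ and $W'$ differ only in the light flavor, which enters through the measured $w^\pm$; naming that flavor does require parton distributions. Result~5 also separates pairs that give the same signs in the analysis of~\cite{JKL}, such as the octet vector and the sextet scalar. It is a statement about exact distributions, and the precision needed to use it grows as the pole recedes with increasing $M$.

The chirality and the dilution can also be obtained from two moments. With $j=ef_2+ze^2\kappa f^2$ one has $\sigma(X+zY)=w^+j(z)-w^-j(-z)$ and $\sigma Q=\eta[w^+j(z)+w^-j(-z)]$. At fixed $(\hat s,y)$, therefore,
\beq
\av{X+zY}=\eta\mathcal D\av{Q}.
\eeq
Whenever $\av Q\neq0$, the only external input to Eq.~\eqref{eq:srM} is itself a ratio of spin observables. For the three scalars of~\cite{FKM}, Eq.~\eqref{eq:exact} has no free parameter at all, since $\eta=+$ and $e=\mp\beta$.

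\subsection{Two mediators hidden from the spins}

The restriction to one chirality in Result~3 cannot be dropped. Take two distinct $t$-channel color-singlet vectors, one with $\eta=+$ and one with $\eta=-$, with equal couplings and the common mass $M=m_t/\sqrt2$. Then $\zeta=0$, all axial form factors vanish, and the two chiralities have the same $v$. The $q\bar q$ production matrix is that of QCD multiplied by $1+2f+\kappa f^2$. Hence $X=Y=P=Q=0$ everywhere. For small coupling this factor is strictly monotonic in $z$, so $A\neq0$ whenever $w^+>w^-$. The example is not proposed as a viable model, but it shows that some hypothesis such as (M) is necessary.

\section{Conclusions}
\label{sec:concl}

We have shown that the discrimination of NP models by top spins, established in~\cite{FKM} for fitted regions of a few models, follows from exact relations with a much wider range of validity. One identity, Eq.~\eqref{eq:LT}, tests the whole class of current-current amplitudes. Within that class, four null observables fix the asymmetry of all six models through a single sum rule. For $s$-channel vectors, including the axigluon, the asymmetry equals $4/\pi$ times one weighted spin correlation. For NP coupled to one light-quark chirality, the spins give the LHC access to the asymmetry relative to the true quark direction. For a single chiral $t$- or $u$-channel mediator, the differential density matrix determines its quantum numbers, mass and coupling with no luminosity input beyond $w^+>w^-$.

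The relations hold to all orders in the tree-level NP amplitudes, but at leading order in QCD, as do the NP predictions of~\cite{FKM}. Radiative corrections can give SM contributions to $A$ and to the null observables. They must be computed and subtracted before a comparison with data, and they need not obey the sum rules. We have not calculated them, nor have we refitted the data or estimated experimental sensitivities.

\appendix
\section{Partonic Amplitudes}
\label{app}

\subsection{Spin states and Standard Model contributions}

In the $t\bar t$ rest frame, the massless quark current has no time component. It is proportional to the transverse vector with angular momentum $h$ along $\hat{\bf p}$,
\beq
\boldsymbol\epsilon_h=z\,\hat{\bf r}-ih\,\hat{\bf n}-\st\hat{\bf k},\qquad i\,\hat{\bf p}\times\boldsymbol\epsilon_h=h\,\boldsymbol\epsilon_h .
\eeq
With Dirac spinors built from the two-component spinors $\chi_t$ and $\chi_{\bar t}$, the top current gives
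\beq
\boldsymbol\epsilon\cdot\bar t\,\boldsymbol\gamma\,(v+a\gamma_5)\,t=\sqrt{\hat s}\;\chi_t^\dagger(\boldsymbol\sigma\cdot\psi)\chi_{\bar t},\qquad
\psi=v\big[\boldsymbol\epsilon-(1-\gamma^{-1})(\hat{\bf k}\cdot\boldsymbol\epsilon)\hat{\bf k}\big]+i\beta a\,\hat{\bf k}\times\boldsymbol\epsilon .
\eeq
This is a spin triplet with Cartesian wave function $\psi$. Since $i\,\hat{\bf k}\times\boldsymbol\epsilon_h=h\hat{\bf r}-iz\hat{\bf n}$, Eq.~\eqref{eq:psi} follows.

For $v=1$ and $a=0$, the average over $h$ reproduces the QCD annihilation matrix $R_{q\bar q}$. Its components, in the order $(\sigma;\sigma C_{rr},\sigma C_{nn},\sigma C_{kk},\sigma C_{rk})$, are
\beq
R_{q\bar q}=\big(2-\beta^2\st^2;\ (2-\beta^2)\st^2,\ -\beta^2\st^2,\ 2z^2+\beta^2\st^2,\ 2z\st/\gamma\big).
\eeq
For gluon fusion the polarization vanishes, and the known components are~\cite{BHS,Afik}
\begin{align}
\sigma&=F\,[1+2\beta^2\st^2-\beta^4(1+\st^4)], &
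\sigma C_{rr}&=-F\,[1-\beta^2(2-\beta^2)(1+\st^4)],\nonumber\\
\sigma C_{nn}&=-F\,[1-2\beta^2+\beta^4(1+\st^4)], &
\sigma C_{kk}&=-F\,[1-2\beta^2z^2\st^2-\beta^4(1+\st^4)],\nonumber\\
\sigma C_{rk}&=2F\beta^2z\st^3/\gamma ,
\end{align}
with $F\propto(7+9\beta^2z^2)/(1-\beta^2z^2)^2$. Subtracting $F\beta^2\st^2R_{q\bar q}$ leaves
\beq
F(1-\beta^2)\big[(1;-1,-1,-1,0)+\beta^2(1;1,1,-1,0)\big].
\eeq
The two terms are the singlet and the triplet $\psi=\hat{\bf k}$. This is the decomposition used in Sec.~\ref{sec:sum}, with $G=F/\gamma^2$.

\subsection{New physics models}

We write exchanges as effective interactions, in the convention in which gluon exchange is $+(g_s^2/\hat s)(\bar q\gamma^\mu T^Aq)(\bar t\gamma_\mu T^At)$. Leaving color aside, a $t$-channel scalar coupled to $g\,\bar t\,\Gamma_\eta q$ and a vector coupled to $g\,\bar t\gamma^\mu\Gamma_\eta q$ give, respectively,
\beq
\frac{|g|^2}{M^2-t}\,O_S,\qquad -\frac{|g|^2}{M^2-t}\Big(O_V-\frac{m_t^2}{M^2}O_S\Big).
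\eeq
The last term comes from the longitudinal part of the vector propagator. By Fierz rearrangement,
\begin{align}
O_S&=(\bar t\,\Gamma_\eta q)(\bar q\,\Gamma_{-\eta}t)=-\tfrac12(\bar q\gamma^\mu\Gamma_\eta q)(\bar t\gamma_\mu\Gamma_{-\eta}t),\nonumber\\
O_V&=(\bar t\gamma^\mu\Gamma_\eta q)(\bar q\gamma_\mu\Gamma_\eta t)=(\bar q\gamma^\mu\Gamma_\eta q)(\bar t\gamma_\mu\Gamma_\eta t).
\end{align}
The $u$-channel exchanges follow on replacing $q$ by its charge conjugate, which has the opposite chirality and a current of the opposite sign. With $t_+=t$, $t_-=u$ and $\rho=m_t^2/2M^2$, all cases take the form
\beq
-\frac{\tau|g|^2}{M^2-t_\tau}\,(\bar q\gamma^\mu\Gamma_\eta q)(\bar t\gamma_\mu Kt),\qquad
K=\begin{cases}\frac12\Gamma_{-\tau\eta}&\text{(scalar)},\\ \Gamma_{\tau\eta}+\rho\,\Gamma_{-\tau\eta}&\text{(vector)}.\end{cases}
\eeq
Write $K=k_0(1+\xi\gamma_5)$. A scalar has $k_0=1/4$ and $\xi=-\tau\eta$. A vector has $k_0=(1+\rho)/2$ and $\xi=\tau\eta\zeta$, since $\zeta=(1-\rho)/(1+\rho)$. This gives the values of $e$ in Table~\ref{tab}.

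For color, let $I=1\otimes1$ and let $E=2\,T^A\otimes T^A+I/3$ be the crossed contraction. The singlet, octet, triplet and sextet exchanges carry $E$, $(I-E/3)/2$, $I-E$ and $I+E$, which also fixes our normalization of $g$. In the form $c_8\,T^A\otimes T^A+c_1I$ these are
\beq
(c_8,c_1)=(2,\tfrac13),\quad(-\tfrac13,\tfrac49),\quad(-2,\tfrac23),\quad(2,\tfrac43).
\eeq
The squared norms of $T^A\otimes T^A$ and $I$ are $2$ and $9$. Hence $\kappa=1+9c_1^2/2c_8^2$, which equals $9/8$, $9$, $3/2$ and $3$. Finally, $M^2-t_\tau=\frac12\hat s\beta(z_0-\tau z)$ gives Eq.~\eqref{eq:single} with
\beq
\lambda=-\frac{2\tau c_8k_0|g|^2}{\beta g_s^2}.
\label{eq:lambda}
\eeq
The inequality $z_0>1$ holds because $t$ and $u$ are negative throughout the physical region.

As a check, for scalar exchange Eq.~\eqref{eq:rate} gives the shift
\beq
\delta(z)=2f\big[(1-\tau\beta z)^2+1-\beta^2\big]+2\kappa f^2(1-\tau\beta z)^2 .
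\eeq
Multiplied by $\pi\alpha_s^2/9\hat s^2$, it reproduces the NP terms of the unpolarized cross sections $d\sigma/dt$ for $\phi^0$, $\Delta$ and $\Sigma$ in~\cite{FKM}.

\begin{thebibliography}{99}
\bibitem{TevFinal} CDF and D0 Collaborations, Phys. Rev. Lett. {\bf 120}, 042001 (2018).
\bibitem{NNLO} M. Czakon, P. Fiedler and A. Mitov, Phys. Rev. Lett. {\bf 115}, 052001 (2015).
\bibitem{CMS} CMS Collaboration, Phys. Rev. D {\bf 110}, 112016 (2024).
\bibitem{FKM} S. Fajfer, J. F. Kamenik and B. Meli\'c, arXiv:1205.0264.
\bibitem{scans} D. Choudhury, R. M. Godbole, S. D. Rindani and P. Saha, arXiv:1012.4750; D. Krohn, T. Liu, J. Shelton and L.-T. Wang, arXiv:1105.3743; A. Prasath, R. M. Godbole and S. D. Rindani, arXiv:1506.07486.
\bibitem{Maltoni} F. Maltoni, C. Severi, S. Tentori and E. Vryonidou, arXiv:2401.08751.
\bibitem{JAAS} J. A. Aguilar-Saavedra, arXiv:1405.1412.
\bibitem{JKL} D.-W. Jung, P. Ko, J. S. Lee and S.-h. Nam, arXiv:0912.1105; D.-W. Jung, P. Ko and J. S. Lee, arXiv:1011.5976.
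\bibitem{BCS} W. Bernreuther, L. Chen and Z.-G. Si, arXiv:2403.04371.
\bibitem{BHS} W. Bernreuther, D. Heisler and Z.-G. Si, arXiv:1508.05271.
\bibitem{steering} J. J. Mejia Alvarez {\it et al.}, arXiv:2608.30037.
\bibitem{FPS} A. Falkowski, G. Perez and M. Schmaltz, arXiv:1110.3796.
\bibitem{BT} M. Baumgart and B. Tweedie, arXiv:1303.1200; see also arXiv:1212.4888.
\bibitem{rank} L. Liu, X. Hao, D. Wang, L. Wu and T. Li, arXiv:2606.16365.
\bibitem{ASPV} J. A. Aguilar-Saavedra and M. P\'erez-Victoria, arXiv:1103.2765.
\bibitem{MP} G. Mahlon and S. J. Parke, Phys. Rev. D {\bf 81}, 074024 (2010).
\bibitem{LamTung} C. S. Lam and W.-K. Tung, Phys. Rev. D {\bf 18}, 2447 (1978).
\bibitem{AJ} J. A. Aguilar-Saavedra and A. Juste, Phys. Rev. Lett. {\bf 109}, 211804 (2012).
\bibitem{Afik} Y. Afik and J. R. M. de Nova, arXiv:2003.02280.
\end{thebibliography}

\end{document}
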